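\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\p}{\varphi}
\newcommand{\cp}{C_{\varphi}}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\Hn}{\mathcal H_{\nu}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Toeplitz-Composition $C^*$-Algebras on the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p$ be a holomorphic self-map of the unit ball of $\mathbb C^N$, of class
$C^2$ up to the boundary, whose composition operator $\cp$ is bounded on the
Hardy space. We construct a complete symbol, modulo the compact operators, for
the $C^*$-algebra generated by $\cp$ and the coordinate shifts. Nothing is
assumed about the contact set, the order of contact, or the boundary dynamics.
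When $\p$ maps its contact set injectively onto a disjoint set, we identify the
quotient with an explicit algebra of $2\times2$ matrix functions. For
linear-fractional maps of the disk this is a theorem of Kriete, MacCluer and
Moorhouse.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A holomorphic self-map $\p$ of the unit ball $\B$ of $\mathbb C^N$ gives rise to
the composition operator $\cp f=f\circ\p$. For $N=1$ it is always bounded on the
Hardy space $H^2$. For $N>1$ it need not be, and W.~Wogen \cite{W} found the
criterion for maps of class $C^3$ on $\overline\B$. Each continuous function $f$
on the sphere $S=\partial\B$ also defines a Toeplitz operator $T_f$ on $H^2$, and
we write $T_z=(T_{z_1},\dots,T_{z_N})$ for the coordinate shifts. By a theorem of
L.~Coburn \cite{Cob}, $C^*(T_z)$ contains the compact operators $\mathcal K$,
and passing from $f$ to the coset of $T_f$ identifies $C(S)$ with
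$C^*(T_z)/\mathcal K$. Our subject is the larger algebra
$$\A=C^*(T_z,\cp)/\mathcal K .$$

T.~Kriete, B.~MacCluer and J.~Moorhouse \cite{KMM} determined $\A$ when $N=1$ and
$\p$ is a linear-fractional non-automorphism taking a boundary point $\zeta$ to
a different boundary point $\eta$. Their theorem identifies $\A$ with
\begin{equation}\label{kmm}
\{(f,M)\in C(S)\oplus C([0,s],\mathbb M_2):M(0)=\operatorname{diag}(f(\zeta),f(\eta))\},
\end{equation}
where $s=|\p'(\zeta)|^{-1}$. The remaining linear-fractional maps of the disk
are covered by the work of M.~Jury \cite{J} and K.~Quertermous \cite{Q}, together
with \cite{KMM3}. Certain finite families of them are treated in \cite{KMM2} and
\cite{SA}, and finite Blaschke products in \cite{HW} and \cite{Ham}. Maps of the
disk with finitely many points of second-order contact can be reduced to
linear-fractional ones \cite{KM}, \cite{Bo}. In the ball, adjoints and essential
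normality of linear-fractional composition operators are studied in \cite{CM}
and \cite{MW}, but we know of no earlier analogue of (\ref{kmm}) for $N>1$.

Throughout this article $N\ge1$ is arbitrary and \emph{$\cp$ is assumed bounded
on $H^2$}. We call $\p$ \emph{smooth} if its derivatives of order at most two
extend continuously to $\overline\B$. Its \emph{contact set} is then
$E=\{\zeta\in S:|\p(\zeta)|=1\}$. This set may be infinite, the contact may have
any order, and $\p$ may have periodic points in $E$.

Section 2 moves the problem from $H^2$ to a weighted Bergman space. Section 3
proves a localization theorem on such spaces, for which no smoothness is needed.
In Section 4 we compute the local representations for every smooth $\p$. They
send $\cp$ to a weighted shift on a directed graph, whose weights are explicit
Gaussian operators on the Fock space of $\mathbb C^{N-1}$. Theorem~\ref{symbol},
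our general result, says that the essential spectrum of any element of
$C^*(T_z,\cp)$ is the union of the spectra of its images, and that its essential
norm is the largest of their norms.

Section 5 gives closed forms. If $\p$ is one-to-one on $E$ and
$\p(E)\cap E=\emptyset$, then $\A$ is an algebra of $2\times2$ matrix functions
(Theorem~\ref{main}), and these two conditions are necessary for a description
of this kind. The interval in (\ref{kmm}) is replaced by an explicit compact set
fibered over $E$, each fiber being an interval or a countable set. If $E$ is a
single point which is not fixed, then (\ref{kmm}) itself holds, in every
dimension and for every order of contact. For $N>1$ the number $s$ involves the
second derivatives of $\p$. Theorem~\ref{generic} handles finite nondegenerate
contact sets with arbitrary dynamics. We end with an exact formula for
$\|\cp\|_e$ when $\p$ is one-to-one on $E$, and with examples. For a general
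smooth map we obtain a faithful symbol, but not a closed description of its
range.

The localization in \cite{KMM} takes place over a central subalgebra. We use
limit operators instead. For Toeplitz algebras on Bergman spaces this method is
due to D.~Su\'arez \cite{Su} and R.~Hagger \cite{Hag}. We also borrow the
partition-of-unity argument from the metric theory of J.~\v Spakula and
R.~Willett \cite{SW}, and the nested-set argument of M.~Lindner and M.~Seidel
\cite{LS}. The new feature is that $\p$ moves points through unbounded
hyperbolic distances, so that the orbits of $\p$ must be built into the notion
of locality. Gaussian operators as boundary models are familiar from
\cite{BG}, and their algebra from R.~Howe's oscillator semigroup; see
\cite[Chapter 5]{F}.

\section{RELATIONS MODULO THE COMPACT OPERATORS}

For $\nu\ge N$ let $\Hn$ be the Hilbert space on $\B$ with reproducing kernels
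$K_z(w)=(1-\ip wz)^{-\nu}$, and put $k_z=K_z/\|K_z\|$. Thus $\mathcal H_N=H^2$,
and the spaces with $\nu>N$ are the standard weighted Bergman spaces. The
monomials are orthogonal, with
$\|z^\alpha\|^2=\alpha!\,\Gamma(\nu)/\Gamma(\nu+|\alpha|)$. Coburn's description
of $C^*(T_z)$ holds on each $\Hn$; when $\nu>N$, one forms $T_f$ with any
continuous extension of $f$ to $\overline\B$.

\begin{lemma}\label{bdd}
The operator $\cp$ is bounded on $\Hn$ for every $\nu\ge N$.
\end{lemma}

\begin{proof}
This is well known. Boundedness on $\Hn$ means that the positive kernel
$(1-\ip{\p(w)}{\p(z)})^{-\nu}$ is dominated by a multiple of $(1-\ip wz)^{-\nu}$.
By the Schur product theorem this passes from $\nu=N$ to $\nu=2N,3N,\dots$. The
other values follow by interpolation of weighted $\ell^2$ spaces, since
$\|z^\alpha\|_\nu^2\asymp(1+|\alpha|)^{N-\nu}\|z^\alpha\|_N^2$.
\end{proof}

We may therefore form $\A$ on any $\Hn$. We write $x$ for the coset of $\cp$ and
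$t_f$ for that of $T_f$. For smooth $\p$ and $\xi\in S$, put
$$\rho(\xi)=1-|\p(\xi)|^2,\qquad a(\xi)=\ip{\p'(\xi)\xi}{\p(\xi)}.$$
At $\zeta\in E$ the function $\rho$ has a minimum, so $a(\zeta)$ is real. It is
the limit of $(1-|\p(t\zeta)|^2)/(1-t^2)$ as $t\uparrow1$, and so is positive by
the Schwarz lemma.

\begin{lemma}\label{rel}
Let $\p$ be smooth. If $f,f_1\in C(S)$ and $f_1=f\circ\p$ on $E$, then
$xt_f=t_{f_1}x$.
\end{lemma}

\begin{proof}
We have $xt_{z_j}=t_{\p_j}x$, where $t_{z_j}$ and $t_{\p_j}$ are normal. The
Fuglede--Putnam theorem and polynomial approximation give $xt_f=t_{f\circ\p}x$
for all $f\in C(\overline\B)$. Taking $f=1-|z|^2$ yields $t_\rho x=0$. Hence
$t_{f_2}x=0$ for all $f_2$ in the closed ideal generated by $\rho$, that is, for
all $f_2$ vanishing on $E$. The lemma follows.
\end{proof}

\begin{prop}\label{transfer}
Let $\p$ be smooth. There is a unitary $\Lambda:H^2\to\mathcal H_{N+2}$ such that
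$$\Lambda T_{z_j}\Lambda^*\equiv T_{z_j},\qquad
\Lambda\cp\Lambda^*\equiv T_a\cp\pmod{\mathcal K}.$$
\end{prop}

\begin{proof}
Let $c=(N(N+1))^{-1/2}$, and let $\Lambda$ multiply the homogeneous polynomials
of degree $k$ by $c\sqrt{(N+k)(N+k+1)}$. This map is unitary. The ratio of
consecutive multipliers tends to $1$, which gives the first relation.

Let $\mathcal R=\sum z_j\partial_j$. The inclusion of $H^2$ in $\mathcal H_{N+2}$
is compact, so $\Lambda-c\mathcal R$ is compact from $H^2$ to $\mathcal H_{N+2}$.
Testing on monomials shows that $\partial_j=T_{z_j}^*(\mathcal R+N+1)$, with the
adjoint taken in $\mathcal H_{N+2}$. By the chain rule,
$$\Lambda\cp\equiv c\,\mathcal R\cp=c\sum_jT_{\mathcal R\p_j}\cp\partial_j
\equiv\sum_jT_{\mathcal R\p_j}\cp T_{z_j}^*\Lambda\equiv T_a\cp\Lambda .$$
The last step uses Lemma~\ref{rel}.
\end{proof}

\section{LOCALIZATION ALONG THE ORBITS OF $\p$}

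In this section $\nu>N$, and $\p$ need not be smooth.

\subsection{SITES AND ORBITS}
The hyperbolic distance $\beta$ on $\B$ is given by
\begin{equation}\label{cosh}
\cosh^2\beta(z,w)=\frac{|1-\ip zw|^2}{(1-|z|^2)(1-|w|^2)},
\end{equation}
so that $|\ip{k_w}{k_z}|=\cosh^{-\nu}\beta(z,w)$. Its balls are denoted $D(z,R)$.
The map $\p$ does not increase $\beta$, and $\log(1-|z|^2)$ is $2$-Lipschitz for
$\beta$. Consequently
$$r(z)=\frac{1-|z|^2}{1-|\p(z)|^2}$$
is bounded and $\log r$ is $4$-Lipschitz. We also have
\begin{equation}\label{adj}
T_{z_j}^*k_z=\overline{z_j}\,k_z,\qquad \cp^*k_z=r(z)^{\nu/2}k_{\p(z)}.
\end{equation}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Limits and order estimates in the
index $k$ will be taken along $\omega$. Among sequences $(z_k)$ in $\B$ with
$|z_k|\to1$, call $(z_k)$ and $(w_k)$ equivalent if $\beta(z_k,w_k)=O(1)$. An
equivalence class $g$ is a \emph{site}, and it lies \emph{over} the point
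$\zeta_g=\lim z_k$ of $S$. The site $g$ is \emph{active} if $\lim r(z_k)>0$. In
that case $(\p(z_k))$ determines a site $g^+$, the \emph{successor} of $g$. These
notions do not depend on the representative. Join each active site to its
successor. A connected component $\Omega$ of the resulting graph is an
\emph{orbit}.

The bounded sequences in $\Hn$, with inner product $\lim\ip{f_k}{f_k'}$ and with
null vectors factored out, form a Hilbert space on which every bounded operator
on $\Hn$ acts termwise. Let $\mathcal L_g$ be the closed span in this space of the
vectors $(k_{z_k})$ with $(z_k)\in g$. By (\ref{cosh}), different sites give
orthogonal subspaces. Put $\mathcal L_\Omega=\bigoplus_{g\in\Omega}\mathcal L_g$.

\subsection{BANDED OPERATORS}
Let $\tau$ be the M\"obius-invariant measure on $\B$, normalized so that
$\|f\|^2=\int|\ip f{k_z}|^2d\tau(z)$ on $\Hn$. We identify $f$ with the function
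$z\mapsto\ip f{k_z}$ in $L^2(\tau)$, and extend operators on $\Hn$ by zero. The
projection onto $\Hn$ is $Pf=\int f(w)k_w\,d\tau(w)$; its integral kernel is
$\ip{k_w}{k_z}$. Multiplication by the indicator of a set $F$ is written $1_F$.

An \emph{$n$-step} is a move, in either direction, between points $z$ and $w$
such that either $\beta(z,w)\le n$, or $w=\p(z)$ and $r(z)\ge1/n$. Let $W_n(z)$
be the compact set of points that can be reached from $z$ by at most $n$ such
steps. The relation $w\in W_n(z)$ is symmetric, and it implies
$W_m(w)\subset W_{m+n}(z)$.

Part (i) of the next lemma is the usual comparison with a smaller weight, as in
\cite{Mo}.

\begin{lemma}\label{carl}
{\rm(i)} $\|1_{\{r<\delta\}}\cp\|\to0$ as $\delta\to0$.

{\rm(ii)} For each $n$ and $\delta>0$, the sets $W_n(z)$ contain $\delta$-nets of
cardinality bounded independently of $z$. In particular
$\sup_z\tau(W_n(z))<\infty$.
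\end{lemma}

\begin{proof}
Recall that $\Hn$ embeds boundedly in $L^2(\mu)$ if and only if
$\mu(D(w,R))\le C_R(1-|w|^2)^\nu$ for all $w$, for one (equivalently, every)
$R>0$ \cite[Chapter 2]{Z}. Let $\mu_\nu$ be the image under $\p$ of
$(1-|z|^2)^\nu d\tau$. By Lemma~\ref{bdd} it satisfies this estimate.

Choose $N<\nu'<\nu$. Then $(1-|w|^2)^{\nu-\nu'}d\mu_{\nu'}$ also satisfies the
estimate with exponent $\nu$, and so
$$\int_{r<\delta}|f\circ\p|^2(1-|z|^2)^\nu d\tau\le
\delta^{\nu-\nu'}\!\int|f|^2(1-|w|^2)^{\nu-\nu'}d\mu_{\nu'}\le C\delta^{\nu-\nu'}\|f\|^2 .$$
This is (i).

For (ii) it suffices to cover $W_n(z)$ by a bounded number of balls of bounded
radius. By induction we need only treat the points which are one step from a
ball $D(w,R)$. Only backward steps require comment, and they lead to
$\{r\ge1/n\}\cap\p^{-1}D(w,R)$. The unit balls about the points of a
$2$-separated subset of this set are disjoint and lie in $\p^{-1}D(w,R+1)$. Each
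has mass at least $c(1-|w|^2)^\nu$ for $(1-|z|^2)^\nu d\tau$, where $c=c(n,R)>0$.
The estimate for $\mu_\nu$ bounds their number.
\end{proof}

Call an operator on $L^2(\tau)$ \emph{banded} if it has a bounded measurable
kernel $B(z,w)$ which vanishes unless $w\in W_n(z)$, for some fixed $n$. By
Lemma~\ref{carl}(ii) and Schur's test, these operators are bounded and form a
$*$-algebra. Let $\mathfrak B$ be its norm closure.

We will use the solvable group $\mathbf H$ of automorphisms of $\B$ generated by
the Heisenberg translations and the dilations of the Siegel domain, with
$(1,0,\dots,0)$ placed at infinity. It acts simply transitively on $\B$, and
$\tau$ corresponds to its left Haar measure.

\begin{lemma}\label{band}
$C^*(T_z,\cp)\subset\mathfrak B$.
\end{lemma}

\begin{proof}
The function $\psi(w)=(1-|w|^2)^{N/2}|1-w_1|^{-N}$ satisfies
$\psi\circ\gamma=\psi(\gamma(0))\psi$ for $\gamma\in\mathbf H$. By Schur's test
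with weight $\psi$, the part of the kernel of $P$ on which $\beta(z,w)\ge R$
defines an operator of norm at most
$$\int_{\B\setminus D(0,R)}(1-|w|^2)^{\nu/2}\psi(w)\,d\tau(w).$$
The spherical means of $|1-w_1|^{-N}$ grow logarithmically \cite[1.4.10]{R}, and
$\nu>N$. So the integral is finite and tends to $0$ as $R\to\infty$. Thus
$P\in\mathfrak B$, and hence $T_{z_j}\in\mathfrak B$.

By the mean value property and M\"obius invariance there is a constant $c>0$
with
$$\ip f{k_y}=c\int_{D(y,1)}\ip f{k_w}\ip{k_w}{k_y}\,d\tau(w)\qquad(f\in\Hn,\ y\in\B).$$
In view of (\ref{adj}), $1_{\{r\ge\delta\}}\cp=B_\delta P$, where the kernel of
$B_\delta$ is $c\,r(z)^{\nu/2}\ip{k_w}{k_{\p(z)}}$ when $r(z)\ge\delta$ and
$w\in D(\p(z),1)$, and is zero otherwise. This $B_\delta$ is banded. Now apply
Lemma~\ref{carl}(i).
\end{proof}

\begin{lemma}\label{loc}
Given $B\in\mathfrak B$ and $\delta>0$, there is an $n$ such that
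$$\|B1_F\|\le\sup_{y\in\B}\|B1_{F\cap W_n(y)}\|+\delta$$
for every measurable $F\subset\B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is banded, with kernel supported where $w\in W_m(z)$. Let
$L$ be a large integer. Since $\mathbf H$ is amenable, Reiter's condition provides
a continuous, compactly supported probability density $p_0$ whose translates
$p_{\gamma(0)}=p_0\circ\gamma^{-1}$, $\gamma\in\mathbf H$, satisfy
$\|p_z-p_w\|_1\le L^{-2}$ when $\beta(z,w)\le m$. Next choose
$\chi:\B\to[0,1]$, a piecewise linear function of $\log r$ with small slope, so
that $\chi=1$ where $r\ge1/m$, $\chi=0$ where $r$ is below some positive constant,
and $|\chi(z)-\chi(w)|\le L^{-2}$ when $\beta(z,w)\le m$. Define probability
densities by
$$\mu_z^0=p_z,\qquad\mu_z^{j+1}=(1-\chi(z))p_z+\chi(z)\mu^j_{\p(z)},\qquad
\mu_z=\frac1L\sum_{j=0}^{L-1}\mu_z^j .$$
There is an $n$ such that each $\mu_z$ is supported in $W_n(z)$.

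Suppose $\beta(z,w)\le m$. Then also $\beta(\p(z),\p(w))\le m$, and induction
gives $\|\mu^j_z-\mu^j_w\|_1\le(2j+1)L^{-2}$. Hence $\|\mu_z-\mu_w\|_1\le1/L$.
Suppose instead that $r(z)\ge1/m$. Then $\mu_z^{j+1}=\mu_{\p(z)}^j$, so
$\|\mu_z-\mu_{\p(z)}\|_1\le2/L$. It follows that
$$\|\sqrt{\mu_z}-\sqrt{\mu_w}\|_2^2\le\|\mu_z-\mu_w\|_1\le2m/L\qquad(w\in W_m(z)).$$

Define an isometry $V:L^2(\tau)\to L^2(\tau\times\tau)$ by
$Vf(z,y)=\sqrt{\mu_z(y)}f(z)$. The last estimate and Schur's test give
$\|VB-(B\otimes I)V\|\le C\sqrt{2m/L}$, where $C$ depends only on $B$ and $m$. If
$f$ is supported in $F$, then $Vf(\cdot,y)$ is supported in $F\cap W_n(y)$.
Therefore
$$\|Bf\|=\|VBf\|\le\Big(\sup_y\|B1_{F\cap W_n(y)}\|+C\sqrt{2m/L}\Big)\|f\|.\qedhere$$
\end{proof}

\subsection{THE LOCALIZATION THEOREM}

\begin{theorem}\label{local}
Let $\nu>N$. Each $\mathcal L_\Omega$ reduces $C^*(T_z,\cp)$, and the resulting
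representation $\pi_\Omega$ vanishes on $\mathcal K$. For every $B$ in
$C^*(T_z,\cp)$,
\begin{equation}\label{complete}
\|B\|_e=\max_\Omega\|\pi_\Omega(B)\|,\qquad
\sigma_e(B)=\bigcup_\Omega\sigma(\pi_\Omega(B)).
\end{equation}
\end{theorem}

\begin{proof}
We first prove the following claim. \emph{If $(z_k)$ represents a site of
$\Omega$, and $(f_k)$ is a bounded sequence in $L^2(\tau)$ with $f_k$ supported in
$W_n(z_k)$, then $(Pf_k)\in\mathcal L_\Omega$.}

Any sequence $w_k\in W_n(z_k)$ represents a site of $\Omega$. Indeed, the pattern
of steps from $z_k$ to $w_k$ is constant along $\omega$, and each step either
stays in a site or crosses an edge of the graph. Take $\delta$-nets
$w_{k,1},\dots,w_{k,M}$ in $W_n(z_k)$, with $M$ independent of $k$. In the integral
$Pf_k=\int f_k(w)k_w\,d\tau$, replace $k_w$ by its projection on
$\mathbb Ck_{w_{k,i}}$, where $w_{k,i}$ is a nearest point of the net. The result
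is a combination of the $k_{w_{k,i}}$ with bounded coefficients, and so defines a
vector of $\mathcal L_\Omega$. The error is at most
$(1-\cosh^{-2\nu}\delta)^{1/2}\|f_k\|_1$, and $\|f_k\|_1$ is bounded. The claim
follows on letting $\delta\to0$.

Let $B\in C^*(T_z,\cp)$. By Lemma~\ref{band}, $Bk_z$ can be approximated,
uniformly in $z$, by $PB'1_{D(z,R)}k_z$ with $B'$ banded and $R$ large. The claim
shows that $B\mathcal L_\Omega\subset\mathcal L_\Omega$, and the same applies to
$B^*$. Compact operators act as zero, because $k_z\to0$ weakly as $|z|\to1$. In
particular $\|\pi_\Omega(B)\|\le\|B\|_e$.

To find an orbit giving equality, let $n_j$ be furnished by Lemma~\ref{loc} with
$\delta=2^{-j-1}$. Put $F_{k,k+1}=\{|z|>1-1/k\}$. Since $P1_F$ is compact for
compact $F\subset\B$, we have $\|B1_{F_{k,k+1}}\|\ge\|B\|_e$. For
$j=k,k-1,\dots,1$ in turn, choose a nonempty set
$F_{k,j}=F_{k,j+1}\cap W_{n_j}(y_{k,j})$ with
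$$\|B1_{F_{k,j}}\|\ge\|B1_{F_{k,j+1}}\|-2^{-j}.$$
Pick $z_k\in F_{k,1}$. Then $|z_k|\to1$, and for $j\le k$,
$$F_{k,j}\subset W_{2n_j}(z_k),\qquad\|B1_{F_{k,j}}\|\ge\|B\|_e-2^{1-j}.$$
Let $\Omega$ contain the site of $(z_k)$. As $B=BP$, the claim gives
$\|\pi_\Omega(B)\|\ge\|B\|_e-2^{1-j}$ for all $j$. This proves the norm formula.

If $B$ is Fredholm, then every $\pi_\Omega(B)$ is invertible. If it is not, then
one of $B^*B$ and $BB^*$, call it $T$, has $0$ in its essential spectrum. Then
$\|T\|I-T$ has essential norm $\|T\|$, and this norm is attained in some
$\pi_\Omega$. Hence $\pi_\Omega(T)$ is not invertible, and neither is
$\pi_\Omega(B)$.
\end{proof}

\noindent{\bf Remark 1.} In the disk, Theorem~\ref{local} applies to every
analytic self-map. On $H^2$, however, (\ref{complete}) fails without some
regularity of $\p$. For a Blaschke product with no finite angular derivative
\cite[Chapter 10]{Sh}, no site is active, and yet $\cp$ is not compact on $H^2$.

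\section{THE SYMBOL OF $\cp$}

From now on $\p$ is smooth and $\nu\ge N$. For $\zeta\in S$ let $\mathcal F_\zeta$
be the Fock space of entire functions on $\zeta^\perp\cong\mathbb C^{N-1}$, with
$\|f\|^2=\pi^{1-N}\int|f|^2e^{-|w|^2}dw$. Its reproducing kernels are
$e_y(w)=e^{\ip wy}$, and we put $\hat e_y=e_y/\|e_y\|$. When $N=1$,
$\mathcal F_\zeta=\mathbb C$. Set
$$\mathcal E_\zeta=L^2\big((0,\infty),d\lambda/\lambda;\mathcal F_\zeta\big).$$

For $\zeta\in E$ write $\eta=\p(\zeta)$ and $a=a(\zeta)$. For $w\in\zeta^\perp$
define
$$Aw=a^{-1/2}\p'(\zeta)w,\qquad Q(w)=a^{-1}\ip{\p''(\zeta)(w,w)}\eta,$$
$$q(w)=|w|^2-\re Q(w)-|Aw|^2 .$$
Because $\rho$ has a minimum at $\zeta$, $A$ maps $\zeta^\perp$ into $\eta^\perp$.
The \emph{tangent operator} $G_\zeta:\mathcal F_\eta\to\mathcal F_\zeta$ is
$$G_\zeta f(w)=a^{-\nu/2}e^{Q(w)/2}f(Aw).$$
We will see shortly that it is bounded.

\subsection{CHARTS}
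For each site $g$, lying over $\zeta$ say, choose a representative
$(1-\e_k)\xi_k$ with $\xi_k\in S$, and unitary matrices $V_k\to I$ with
$V_k\zeta=\xi_k$. The corresponding \emph{chart} is
$$\gamma_k(u,w)=(1-\e_ku)\xi_k+\sqrt{\e_k}\,V_kw,\qquad u\in\mathbb C,\ w\in\zeta^\perp .$$
It satisfies
\begin{equation}\label{chart}
1-\ip{\gamma_k(u,w)}{\gamma_k(u',w')}=\e_k(u+\overline{u'}-\ip w{w'})-\e_k^2u\overline{u'} .
\end{equation}
By (\ref{cosh}), a sequence $(z_k)$ belongs to $g$ exactly when
\begin{equation}\label{member}
|1-\ip{z_k}{\xi_k}|=O(\e_k)\quad\mbox{and}\quad\e_k=O(1-|z_k|^2).
\end{equation}
By (\ref{chart}), this holds exactly when $\gamma_k^{-1}(z_k)$ converges to a
point of the Siegel domain $\mathbb U=\{2\re u>|w|^2\}$. Since $\p$ is Lipschitz,
$g$ is active if and only if $\rho(\xi_k)=O(\e_k)$. In particular, active sites
lie over $E$.

Let $g$ be active, and let the chart of $g^+$ be based on $(1-\e_k^+)\eta_k$. We
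attach four parameters to $g$:
\begin{equation}\label{param}
\begin{aligned}
b&=\lim\frac{a\e_k}{\e_k^+},&\qquad c&=\lim\frac{1-\ip{\p(\xi_k)}{\eta_k}}{a\e_k},\\
\ell(w)&=\lim\frac{\ip{\p'(\xi_k)V_kw}{\eta_k}}{a\sqrt{\e_k}},&
v&=\lim\frac{\p(\xi_k)-\eta_k}{\sqrt{a\e_k}} .
\end{aligned}
\end{equation}
Activity gives $0<b<\infty$. To see that the other limits are finite, denote the
quotients by $c_k,\ell_k,v_k$. Suppose that $z_k=\gamma_k(u_k,w_k)$ lies in
$\overline\B$ and tends to $\zeta$. Then $\e_ku_k\to0$, $|w_k|^2\le2|u_k|$ and
$|z_k-\xi_k|^2\le2\e_k|u_k|$. Taylor's formula at $\xi_k$ gives
\begin{equation}\label{T1}
\frac{1-\ip{\p(z_k)}{\eta_k}}{a\e_k}=u_k+c_k-\ell_k(w_k)-\tfrac12Q(w_k)+o(|u_k|)
\end{equation}
and, when $u_k$ is bounded,
\begin{equation}\label{T2}
\frac{\p(z_k)-\eta_k}{\sqrt{a\e_k}}=v_k+Aw_k+o(1).
\end{equation}
If $(z_k)\in g$, then $(\p(z_k))\in g^+$, and the left side of (\ref{T1}) is
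bounded. Taking $u_k=1$ and $w_k=w$ with $|w|\le1$, we find that $c_k$ and
$\ell_k$ are bounded. Finally $|v_k|^2\le2\re c_k$ and $\ip{v_k}{\eta_k}\to0$, so
$v$ exists and lies in $\eta^\perp$.

For $\lambda>0$ and $f\in\mathcal F_\eta$ define
\begin{equation}\label{G}
G_g(\lambda)f(w)=a^{-\nu/2}\exp\Big(-\lambda c+\sqrt\lambda\,\ell(w)+\tfrac12Q(w)\Big)
f\big(Aw+\sqrt\lambda\,v\big).
\end{equation}

\begin{theorem}\label{symbol}
Let $\p$ be smooth, with $\cp$ bounded on $H^2$, and consider $C^*(T_z,\cp)$ on
$\Hn$, where $\nu\ge N$. For any choice of charts, each orbit $\Omega$ carries a
representation $\pi_\Omega$ of this algebra on
$\bigoplus_{g\in\Omega}\mathcal E_{\zeta_g}$, vanishing on $\mathcal K$, with
$(\pi_\Omega(T_f)F)_g=f(\zeta_g)F_g$ and
$$(\pi_\Omega(\cp)F)_g(\lambda)=
\begin{cases}G_g(\lambda)F_{g^+}(\lambda/b)&\mbox{if $g$ is active,}\\
0&\mbox{otherwise.}\end{cases}$$
Both formulas in {\rm(\ref{complete})} hold for every $B$ in $C^*(T_z,\cp)$. In
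particular, $\bigoplus_\Omega\pi_\Omega$ is a faithful representation of $\A$.
\end{theorem}

\begin{proof}
Suppose first that $\nu>N$. We identify the representations of
Theorem~\ref{local}. If $\gamma_k^{-1}(z_k)\to p=(u,w)\in\mathbb U$, put
$\mathbf K_p=(\e_k^{\nu/2}K_{z_k})\in\mathcal L_g$. By (\ref{chart}) this vector
depends only on $p$, and
$$\ip{\mathbf K_{p'}}{\mathbf K_p}=(u+\overline{u'}-\ip w{w'})^{-\nu}
=\frac1{\Gamma(\nu)}\int_0^\infty\lambda^\nu e^{-\lambda(u+\overline{u'})}
e^{\lambda\ip w{w'}}\frac{d\lambda}\lambda .$$
We may therefore identify $\mathbf K_p$ with the element
$$\mathbf K_p(\lambda)=\Gamma(\nu)^{-1/2}\lambda^{\nu/2}e^{-\lambda\overline u}e_{\sqrt\lambda w}$$
of $\mathcal E_{\zeta_g}$. These elements span a dense subspace, by uniqueness of
the Laplace transform, applied for $w$ in a countable dense set. Thus
$\mathcal L_g\cong\mathcal E_{\zeta_g}$.

By (\ref{adj}), $T_f$ acts on $\mathcal L_g$ as the scalar $f(\zeta_g)$, and
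$\cp^*$ annihilates $\mathcal L_g$ if $g$ is inactive. If $g$ is active, then
(\ref{T1}) and (\ref{T2}) give
$\cp^*\mathbf K_p=(b/a)^{\nu/2}\mathbf K_{\psi(p)}\in\mathcal L_{g^+}$, where
$$\psi(u,w)=\Big(b\big(u+c-\ell(w)-\tfrac12Q(w)\big),\ \sqrt b\,(Aw+v)\Big).$$
Consider the bounded operator $J:\mathcal E_\zeta\to\mathcal E_\eta$ given by
$JF(\lambda)=(\cp^*F)(\lambda/b)$. By the last formula, $J\mathbf K_p(\lambda)$ is
obtained from $\mathbf K_p(\lambda)$ by the substitution
\begin{equation}\label{onker}
e_y\longmapsto a^{-\nu/2}\,\overline{\exp\big(-\lambda c+\sqrt\lambda\,\ell(y)+\tfrac12Q(y)\big)}\;
e_{Ay+\sqrt\lambda v}.
\end{equation}
Replacing $u$ by $u+it$ shows that $J$ commutes with multiplication by
$e^{it\lambda}$ for all real $t$. Hence $J$ is given by a bounded measurable field
$J(\lambda)$. For almost every $\lambda$, $J(\lambda)$ acts by (\ref{onker}), first
for a countable dense set of $y$ and then, by continuity, for all $y$. This means
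that $J(\lambda)^*=G_g(\lambda)$, which proves the theorem for $\nu>N$.

For $\nu=N$, apply the representations just found on $\mathcal H_{N+2}$ to
$\Lambda B\Lambda^*$. By Proposition~\ref{transfer} this operator belongs to the
corresponding algebra on $\mathcal H_{N+2}$, so (\ref{complete}) persists. The
factor $T_a$ changes $a^{-(N+2)/2}$ in (\ref{G}) into $a^{-N/2}$.
\end{proof}

For $\zeta\in E$, the choice $\xi_k=\zeta$, $\eta_k=\eta$, $V_k=I$ gives
$G_g(\lambda)=G_\zeta$. So $G_\zeta$ is bounded. In particular
$e^{Q/2}\in\mathcal F_\zeta$, which forces
\begin{equation}\label{wogen}
|Q(w)|\le\delta_0|w|^2\quad\mbox{for some }\delta_0=\delta_0(\zeta)<1 .
\end{equation}
This is Wogen's condition. His theorem \cite{W} says that a self-map of class
$C^3$ on $\overline\B$ induces a bounded operator on $H^2$ if and only if
(\ref{wogen}) holds at every point of $E$.

\begin{lemma}\label{inj}
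Two active sites which lie over the same point and have the same successor are
equal.
\end{lemma}

\begin{proof}
Let $g$ be one of the sites. Write a representative of the other as
$z_k=\gamma_k(u_k,w_k)$, in the chart of $g$. The left side of (\ref{T1}) is
bounded, and $\frac12|Q(w_k)|\le\delta_0|u_k|$. Hence
$(1-\delta_0-o(1))|u_k|\le C(1+|u_k|^{1/2})$, so $u_k$ is bounded. Also
$1-|z_k|^2\asymp1-|\p(z_k)|^2\asymp\e_k^+\asymp\e_k$. By (\ref{member}),
$(z_k)\in g$.
\end{proof}

\subsection{THE SPECTRA OF THE WEIGHTS}
For an active site $g$ let $Y_g:\mathcal E_\eta\to\mathcal E_\zeta$ be the weight
$Y_gF(\lambda)=G_g(\lambda)F(\lambda/b)$. Put
$$h(w)=|w|^2+2\re\big(c-\ell(w)-\tfrac12Q(w)\big)-|Aw+v|^2 .$$
This is a real polynomial with quadratic part $q$.

Suppose that $\xi_k'\in S$ and that $(1-\e_k)\xi_k'$ represents $g$. Then
$\gamma_k^{-1}(\xi_k')$ tends to a point $(u,w)$ with $2\re u=|w|^2$. Every $w$
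arises in this way, from $\xi_k'=(1-\e_k|w|^2)^{1/2}\xi_k+\sqrt{\e_k}V_kw$. Since
$\rho=2\re(1-\ip\p{\eta_k})-|\p-\eta_k|^2$, Equations (\ref{T1}) and (\ref{T2})
give
\begin{equation}\label{hlim}
h(w)=\lim\frac{\rho(\xi_k')}{a\e_k}\ge0 .
\end{equation}
A nonnegative quadratic polynomial attains its minimum. Thus $q\ge0$, and
$h(w)=m_g+q(w-w_0)$ for some $w_0$ and some $m_g\ge0$. From (\ref{G}),
\begin{equation}\label{norm}
\|G_g(\lambda)f\|^2=a^{-\nu}\pi^{1-N}\int\big|\ip f{\hat e_{Aw+\sqrt\lambda v}}\big|^2
e^{-\lambda h(w/\sqrt\lambda)}dw=e^{-\lambda m_g}\|G_\zeta U_\lambda^*f\|^2 .
\end{equation}
Here $U_\lambda$ is the unitary Weyl operator taking each $\hat e_y$ to a
unimodular multiple of $\hat e_{y+\sqrt\lambda(Aw_0+v)}$. It remains to find the
spectrum of $G_\zeta^*G_\zeta$ and to decide when $m_g$ can be positive.

By (\ref{wogen}), the real quadratic form $|Aw|^2+\frac12q(w)$ is positive
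definite. Let $\Delta$ be its determinant in a real orthonormal basis of
$\zeta^\perp$. On $\eta^\perp$ consider the real quadratic form
$$\tilde q(y)=\min_w\big(|y-Aw|^2+\tfrac12q(w)\big)=\re\ip{Ty}y,$$
where $T$ is real-linear and symmetric. Let $\pm i\mu_1,\dots,\pm i\mu_l$, with
$\mu_j>0$, be the nonzero eigenvalues of the real-linear map $y\mapsto iTy$,
counted with multiplicity. Set
\begin{equation}\label{s}
s(\zeta)=a^{-\nu}\Delta^{-1/2}\prod_{j=1}^l\frac1{1+\mu_j},\qquad
\kappa_j=\frac{1-\mu_j}{1+\mu_j}.
\end{equation}
A real subspace is \emph{symplectic} if $\operatorname{Im}\ip\cdot\cdot$ is
nondegenerate on it. The zero subspace counts as symplectic.

\begin{prop}\label{gauss}
We have $\|G_\zeta\|^2=s(\zeta)$ and $0\le\kappa_j<1$. If $A(\ker q)$ is
symplectic, then $\sigma(G_\zeta^*G_\zeta)$ is the closure of the set of numbers
\begin{equation}\label{list}
s(\zeta)\kappa_1^{n_1}\cdots\kappa_l^{n_l},\qquad n_1,\dots,n_l\in\{0,1,2,\dots\}.
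\end{equation}
Otherwise it is $[0,s(\zeta)]$.
\end{prop}

\begin{proof}
We use three standard facts about the Weyl calculus \cite{F}, with phase space
identified with $\eta^\perp$. The projection onto $\mathbb C\hat e_{y_0}$ has symbol
$2^{N-1}e^{-2|y-y_0|^2}$. A linear symplectic change of variables in a symbol
yields a unitarily equivalent operator. In one complex variable, the operator
with symbol $e^{-2\mu|y|^2}$ is diagonal, with eigenvalues
$(1+\mu)^{-1}\big(\frac{1-\mu}{1+\mu}\big)^n$, $n\ge0$ (Mehler's formula).

By the integral in (\ref{norm}), taken with $v=0$ and $h=q$, the symbol of
$G_\zeta^*G_\zeta$ is
$$a^{-\nu}(2/\pi)^{N-1}\int e^{-2|y-Aw|^2-q(w)}dw=a^{-\nu}\Delta^{-1/2}e^{-2\tilde q(y)}.$$
By the normal form for semidefinite forms \cite[Theorem 21.5.3]{Ho}, a linear
symplectic change of variables turns $\tilde q$ into
$$\sum_{j\le l}\mu_j|y_j|^2+\sum_{l<j\le l'}(\re y_j)^2 .$$
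Here $l'=l$ exactly when $\ker\tilde q=A(\ker q)$ is symplectic. So, apart from
the factor $a^{-\nu}\Delta^{-1/2}$, the operator $G_\zeta^*G_\zeta$ is unitarily
equivalent to a tensor product of $l$ Mehler operators, $l'-l$ operators of
multiplication by a Gaussian on $L^2(\mathbb R)$, and an identity. Each
multiplication operator has spectrum $[0,1]$. Positivity forces $\kappa_j\ge0$,
and the proposition follows.
\end{proof}

If $Q=0$, then $G_\zeta^*G_\zeta f=a^{-\nu}f\circ AA^*$, with $\|A\|\le1$. In that
case $s(\zeta)=a^{-\nu}$, and the $\kappa_j$ are the eigenvalues of $AA^*$ which
are less than $1$. In particular $s(\zeta)=|\p'(\zeta)|^{-1}$ on $H^2$ of the disk.

For $\xi\in S$ let
$$d(\xi)=\max\{|\ip{\p'(\xi)w}{\p(\xi)}|:w\perp\xi,\ |w|\le1\},$$
which is half the length of the complex-tangential gradient of $\rho$. Call
$\zeta\in E$ \emph{soft} if $d^2/\rho\to0$ along some sequence in $S\setminus E$
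converging to $\zeta$. For $N=1$ we have $d=0$, so the soft points are just the
boundary points of $E$ in $S$. Define
$$\Sigma_\zeta=\begin{cases}
(0,s(\zeta)]&\mbox{if $\zeta$ is soft or $A(\ker q)$ is not symplectic,}\\
\{\mbox{nonzero numbers in (\ref{list})}\}&\mbox{otherwise.}\end{cases}$$

\begin{prop}\label{fiber}
For $\zeta\in E$, the union of the sets $\sigma(Y_gY_g^*)\setminus\{0\}$, taken
over all active sites $g$ over $\zeta$, is $\Sigma_\zeta$.
\end{prop}

\begin{proof}
By (\ref{norm}), the nonzero spectrum of $Y_gY_g^*$ is that of $G_\zeta^*G_\zeta$
if $m_g=0$, and is $(0,s(\zeta)]$ if $m_g>0$. The first case occurs when
$\xi_k=\zeta$. We must show that the second occurs if and only if $\zeta$ is soft.
From (\ref{param}),
$$\ell(w)+\ip{Aw}v=\lim\frac{\ip{\p'(\xi_k)V_kw}{\p(\xi_k)}}{a\sqrt{\e_k}} .$$
The linear part of $h$ is $-2$ times the real part of this expression. Thus $h$
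has its minimum at $0$ if and only if $d(\xi_k)^2=o(\e_k)$.

If $\zeta$ is soft, take a sequence $\xi_k$ as in the definition and put
$\e_k=\rho(\xi_k)$. This gives an active site with $m_g=h(0)=1/a$.

Conversely, let $m_g>0$. By (\ref{hlim}), $am_g$ is the least value of
$\lim\rho(\xi_k')/\e_k$ over all representatives $(1-\e_k)\xi_k'$ of $g$. Base a
new chart on a minimizing representative. The new polynomial $h$ has its minimum
$m_g$ at $0$. Hence $d(\xi_k')^2=o(\e_k)$, while $\rho(\xi_k')/\e_k\to am_g>0$. A
subsequence of $(\xi_k')$ shows that $\zeta$ is soft.
\end{proof}

\begin{lemma}\label{isolated}
Every isolated point $\zeta$ of $E$ is soft.
\end{lemma}

\begin{proof}
We argue as in Ekeland's variational principle. Recall that
$|1-\ip\xi{\xi'}|^{1/2}$ is a metric on $S$ \cite[5.1.2]{R}. For small $\theta>0$
let $\xi_\theta$ minimize
$$\sqrt{\rho(\xi)}+\theta^{1/4}|1-\ip\xi{e^{i\theta}\zeta}|^{1/2}$$
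on $S$. The minimum is $O(\theta)$, since $\rho(e^{i\theta}\zeta)=O(\theta^2)$.
Hence $|1-\ip{\xi_\theta}{e^{i\theta}\zeta}|=O(\theta^{3/2})$. So
$\xi_\theta\to\zeta$, and for small $\theta$ we have $\xi_\theta\ne\zeta$ and thus
$\xi_\theta\notin E$. For a unit vector $w\perp\xi_\theta$, minimality and the
triangle inequality give
$$\sqrt{\rho(\xi_\theta\cos t+w\sin t)}\ge\sqrt{\rho(\xi_\theta)}-\theta^{1/4}|t|.$$
Differentiating at $t=0$ yields $d(\xi_\theta)\le\theta^{1/4}\sqrt{\rho(\xi_\theta)}$.
\end{proof}

\section{THE STRUCTURE OF $\A$}

\subsection{THE ALGEBRA $\mathcal D$}
In this subsection we consider the conditions
\begin{itemize}
\item[(i)] $\p$ is one-to-one on $E$;
\item[(ii)] $\p(E)\cap E=\emptyset$.
\end{itemize}
Interiors and boundaries are taken relative to $S$. Let $S_0$ be the closure of
$S\setminus(E\cup\p(E))$, and put
$$X^+=\{(\zeta,t):\zeta\in E,\ t\in\Sigma_\zeta\},\qquad X=X^+\cup(\partial E\times\{0\}).$$
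Let $\mathcal D$ consist of the pairs $(f,M)$ in $C(S_0)\oplus C(X,\mathbb M_2)$
such that
$$M(\zeta,0)=\begin{bmatrix}f(\zeta)&0\\0&f(\p(\zeta))\end{bmatrix}
\quad\mbox{for all }\zeta\in\partial E .$$
Under (i) and (ii), if $E$ has no interior then $S_0=S$ and $\partial E=E$.

\begin{theorem}\label{main}
Let $\p$ be smooth, with $\cp$ bounded on $H^2$, and let $\nu\ge N$. If {\rm(i)}
and {\rm(ii)} hold, then $X$ is compact and there is a $*$-isomorphism $\Phi$ of
$\A$ onto $\mathcal D$ with
$$\Phi(t_f)=\left(f|_{S_0},\begin{bmatrix}f(\zeta)&0\\0&f(\p(\zeta))\end{bmatrix}\right),\qquad
\Phi(x)=\left(0,\begin{bmatrix}0&\sqrt t\\0&0\end{bmatrix}\right).$$
Conversely, if $x^2=0$ and every irreducible representation of $\A$ has dimension
at most two, then {\rm(i)} and {\rm(ii)} hold.
\end{theorem}

\begin{proof}
Assume (i) and (ii). If $f=1$ on $E$ and $f=0$ on $\p(E)$, then Lemma~\ref{rel}
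gives $t_fx=x$ and $xt_f=0$. Hence $x^2=0$. By (i), every $f_1\in C(S)$ agrees on
$E$ with $f\circ\p$ for some $f\in C(S)$. Then $t_{f_1}x=xt_f$ and
$x^*t_{f_1}=t_fx^*$, so $t_{f_1}$ commutes with $xx^*$.

\emph{The joint spectrum.} By Lemma~\ref{inj} and (i), (ii), each orbit is either
one inactive site or a pair $\{g,g^+\}$ with only $g$ active. A point $(\zeta,t)$
belongs to the joint spectrum of $(t_z,xx^*)$ exactly when
$t_{|z-\zeta|^2}+(xx^*-t)^2$ is not invertible. For $t>0$, Theorem~\ref{symbol}
says that this happens exactly when $t\in\sigma(Y_gY_g^*)$ for some active $g$
over $\zeta$. By Proposition~\ref{fiber}, the part of the joint spectrum with
$t>0$ is $X^+$.

\emph{Interior points.} Let $\zeta$ be interior to $E$. Every site $g$ over
$\zeta$ is active, and $h=0$ by (\ref{hlim}). Comparing $q(w)=0$ with $q(iw)=0$
shows that $Q=0$ and that $A$ is unitary. By (\ref{norm}),
$a^{\nu/2}G_g(\lambda)$ is an isometry. By (\ref{G}) its range contains every
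$e_y$. So $a^{\nu/2}Y_g$ is unitary, and $\Sigma_\zeta=\{a(\zeta)^{-\nu}\}$. It
follows that $\overline{X^+}\subset X$, and that $X$ is compact.

By invariance of domain, $\p$ maps the interior of $E$ onto that of $\p(E)$. A
site over the latter set, represented by $(1-\e_k)\eta_k$, is the successor of
the site of $(1-\e_k)(\p|_E)^{-1}(\eta_k)$. Consequently, if $0\le f\le1$ and $f$
vanishes on $S_0$, the inequality
\begin{equation}\label{dom}
t_f\le\big(\max\nolimits_Ea\big)^\nu(xx^*+x^*x)
\end{equation}
holds in every $\pi_\Omega$, and therefore in $\A$.

\emph{The map $\Phi$ is isometric.} Represent $\A$ faithfully and unitally on a
Hilbert space $H$. As $x^2=0$, we have $H=H_1\oplus H_2\oplus H_0$, where
$H_1=\overline{xH}$, $H_2=\overline{x^*H}$, and $x$ and $x^*$ vanish on $H_0$. By
the relations above, each summand reduces every $t_f$. Write
$x=(xx^*)^{1/2}u$, with $u:H_2\to H_1$ unitary. Since $(xx^*)^{1/2}$ is one-to-one
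on $H_1$, Lemma~\ref{rel} gives $ut_f=t_{f_1}u$ whenever $f_1=f\circ\p$ on $E$.
For the same reason, the joint spectrum of $(t_z,xx^*)$ on $H_1$ is
$\overline{X^+}$.

The joint spectrum of $t_z$ is $S$ on $H$, and lies in $E\cup\p(E)$ on
$H_1\oplus H_2$. On $H_0$ it therefore contains $S_0$, and by (\ref{dom}) it
equals $S_0$.

Let $B$ be a $*$-polynomial in $x$ and the $t_f$. Let $(f,M)\in\mathcal D$ be the
same polynomial in the proposed images. When $H_2$ is identified with $H_1$ by
$u$, the operator $B$ becomes $M(t_z,xx^*)$ on $H_1\oplus H_1$ and $t_f$ on $H_0$.
Thus
$$\|B\|=\max\Big\{\max_{\overline{X^+}}\|M\|,\ \max_{S_0}|f|\Big\}.$$
This is the norm of $(f,M)$, because $\partial E$ and $\p(\partial E)$ lie in
$S_0$. So $\Phi$ is well defined and isometric.

\emph{The map $\Phi$ is onto.} The elements $\Phi(t_f(xx^*)^j)$, $j\ge1$, and the
Stone--Weierstrass theorem show that the range contains
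$(0,\operatorname{diag}(F,0))$ for every $F\in C_0(X^+)$. Multiplying by $\Phi(x)$
and $\Phi(x^*)$ and taking closures, we obtain all of
$0\oplus C_0(X^+,\mathbb M_2)$. Each element of $\mathcal D$ differs from some
$\Phi(t_f)$ by a member of this ideal.

\emph{The converse.} Suppose $\zeta$ and $\p(\zeta)$ both lie in $E$. Since
$\p\circ\p$ is Lipschitz, $\|\cp^{*2}k_{t\zeta}\|$ stays away from $0$ as
$t\uparrow1$, and $x^2\ne0$. So $x^2=0$ implies (ii).

Now suppose that (ii) holds, but that $\p(\zeta_1)=\p(\zeta_2)$ for distinct
$\zeta_1,\zeta_2\in E$. Choose nonnegative $f_1,f_2,f_3\in C(S)$ with disjoint
supports, such that $f_1(\zeta_1)=f_2(\zeta_2)=1$ and $f_3=1$ on $\p(E)$. As
$t\uparrow1$ we have $\|(T_{f_j}-I)k_{t\zeta_j}\|\to0$ for $j=1,2$, while
$$\ip{\cp^*k_{t\zeta_2}}{\cp^*k_{t\zeta_1}}\to\Big(\frac2{a(\zeta_1)+a(\zeta_2)}\Big)^\nu .$$
Hence $t_{f_1}xt_{f_3}x^*t_{f_2}=t_{f_1}xx^*t_{f_2}\ne0$. In an irreducible
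representation which does not annihilate this element, the three $t_{f_j}$ have
nonzero, mutually orthogonal ranges. Its dimension is at least three.
\end{proof}

Together with Lemma~\ref{isolated}, this frees the theorem of \cite{KMM} from
both the linear-fractional hypothesis and the restriction to one variable.

\begin{cor}\label{onepoint}
Let $\p$ be smooth, with $E=\{\zeta\}$ and $\eta=\p(\zeta)\ne\zeta$. Then $\A$ is
$*$-isomorphic to the algebra {\rm(\ref{kmm})}, with $s=s(\zeta)$ given by
{\rm(\ref{s})}.
\end{cor}

\subsection{NONDEGENERATE CONTACT WITH ARBITRARY DYNAMICS}
We now drop (i) and (ii), and assume instead that
\begin{equation}\label{nondeg}
E\mbox{ is finite and nonempty, and }\ \rho(\xi)\ge c_0\operatorname{dist}(\xi,E)^2
\ \mbox{ for some }c_0>0,
\end{equation}
the distance being Euclidean. For $\zeta\in E$ put
$\p_\theta(z)=e^{-ia\theta}\p(e^{i\theta}z)$. Since $\p$ is smooth, the following
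limits exist as $\theta\to0$:
$$c_\zeta=\lim\frac{1-\ip{\p_\theta(\zeta)}\eta}{a\theta^2},\quad
\ell_\zeta(w)=\lim\frac{\ip{\p_\theta'(\zeta)w}\eta}{a\theta},\quad
v_\zeta=\lim\frac{\p_\theta(\zeta)-\eta}{\sqrt a\,\theta}.$$
For real $y$ let
$$G_\zeta[y]f(w)=a^{-\nu/2}\exp\big(-y^2c_\zeta+y\ell_\zeta(w)+\tfrac12Q(w)\big)f(Aw+yv_\zeta).$$
Put $Z=E\cup\p(E)$. On $\mathcal E=\bigoplus_{\zeta\in Z}\mathcal E_\zeta$ define
$(\Pi_y(t_f)F)_\zeta=f(\zeta)F_\zeta$ and
$$(\Pi_y(x)F)_\zeta(\lambda)=\begin{cases}
G_\zeta[y\sqrt\lambda\,]\,F_{\p(\zeta)}(a(\zeta)\lambda)&\mbox{if }\zeta\in E,\\
0&\mbox{otherwise.}\end{cases}$$

\begin{theorem}\label{generic}
If $\p$ is smooth and satisfies {\rm(\ref{nondeg})}, then the assignments
$t_f\mapsto(f,\Pi_1(t_f))$ and $x\mapsto(0,\Pi_1(x))$ extend to an injective
$*$-homomorphism of $\A$ into $C(S)\oplus\mathcal B(\mathcal E)$.
\end{theorem}

\begin{proof}
Let $B$ be a $*$-polynomial in the generators, and let $f$ be the function
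obtained from it by setting $x=0$. We must show that
$\|B\|=\max\{\|f\|_\infty,\|\Pi_1(B)\|\}$. An orbit with no active site is a single
site $g$, and it contributes $|f(\zeta_g)|$ to (\ref{complete}). Every point of
$S\setminus Z$ arises in this way, so the supremum over these orbits is
$\|f\|_\infty$.

For an active site over $\zeta$, (\ref{nondeg}) gives $|\xi_k-\zeta|^2=O(\e_k)$.
Put $\theta_k=\arg\ip{\xi_k}\zeta$. By (\ref{member}) the site is represented by
$(1-\e_k)e^{i\theta_k}\zeta$, and $y=\lim\theta_k/\sqrt{\e_k}$ is finite.

Fix sequences $\e_k$, $\theta_k$ with $y$ finite. Let $\mathbb G$ be the discrete
multiplicative group generated by the numbers $a(\zeta)$, $\zeta\in E$. For
$(\zeta,\delta)\in Z\times\mathbb G$, let $g(\zeta,\delta)$ be the site with
representative $(1-\delta\e_k)e^{i\delta\theta_k}\zeta$, and take
$V_k=e^{i\delta\theta_k}I$ in its chart. This site is active exactly when
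$\zeta\in E$. Its successor is then $g(\p(\zeta),a(\zeta)\delta)$, and
(\ref{param}) gives
$$b=1,\qquad G_{g(\zeta,\delta)}(\lambda)=G_\zeta[y\sqrt{\delta\lambda}\,].$$
By Lemma~\ref{inj} this family of sites is also closed under taking predecessors.
It is therefore a union of orbits. There are two cases.

Suppose $|\theta_k|/\e_k\to\infty$. Then the sites $g(\zeta,\delta)$ are distinct.
Use $\delta\lambda$ as the variable on the summand indexed by $(\zeta,\delta)$, and
take the Fourier transform over $\mathbb G$. The sum of the representations
$\pi_\Omega$ becomes a direct integral, over the characters $\chi$ of $\mathbb G$,
of copies of $\Pi_y$ in which $G_\zeta[\,\cdot\,]$ is multiplied by
$\chi(a(\zeta))$. If $\chi(\delta)=\delta^{it}$, then conjugation by the multiplier
$\lambda^{it}$ removes these factors. Such characters form a subgroup which
separates the points of $\mathbb G$, so they are dense. The image of $B$ depends
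norm-continuously on $\chi$. Hence this family of orbits contributes
$\|\Pi_y(B)\|$.

Suppose $\theta_k=O(\e_k)$. Then we may take $\theta_k=0$, and $g(\zeta,\delta)$
does not depend on $\delta$. In the charts with $\delta=1$ we have $b=a(\zeta)$ and
$G_g(\lambda)=G_\zeta$. After the substitution $\lambda\mapsto1/\lambda$ this is
$\Pi_0$, so the contribution is $\|\Pi_0(B)\|$.

The value $y=1$ occurs, with $\theta_k=\sqrt{\e_k}$. For $y\ne0$, a dilation of
$\lambda$ and, if $y<0$, the reflection $w\mapsto-w$ make $\Pi_y$ unitarily
equivalent to $\Pi_1$. Finally, $\|G_\zeta[y]\|^2\le s(\zeta)$ by (\ref{norm}).
Applied to a reproducing kernel, both $G_\zeta[y]$ and its adjoint are
norm-continuous in $y$, by (\ref{wogen}) and (\ref{onker}). So
$\Pi_y(B)\to\Pi_0(B)$ strongly as $y\to0$, and $\|\Pi_0(B)\|\le\|\Pi_1(B)\|$. An
appeal to Theorem~\ref{symbol} finishes the proof.
\end{proof}

\noindent{\bf Remark 2.} On $H^2$ of the disk, with a single contact point which
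is fixed, $\Pi_1(x)F(\lambda)=a^{-1/2}e^{-c_\zeta\lambda}F(a\lambda)$. This is a
multiplication operator if $a=1$ and a weighted dilation otherwise, in agreement
with the commutative algebra and the crossed product obtained for
linear-fractional maps in \cite{KMM3} and \cite{Q}.

\subsection{ESSENTIAL SPECTRA, ESSENTIAL NORMS AND EXAMPLES}
In the setting of Theorem~\ref{main}, an operator $B$ whose coset is sent to
$(f,M)$ has
$$\sigma_e(B)=f(S_0)\cup\bigcup_{(\zeta,t)\in X}\sigma(M(\zeta,t)).$$
For the essential norm of $\cp$ itself, condition (ii) is not needed.

\begin{cor}
If $\p$ is smooth and is one-to-one on $E\ne\emptyset$, then
$$\|\cp\|_e^2=\sup_{\zeta\in E}s(\zeta).$$
\end{cor}

\begin{proof}
By Lemma~\ref{inj}, no site has two predecessors. So $\pi_\Omega(\cp\cp^*)$ is
block diagonal, with nonzero blocks $Y_gY_g^*$. Apply Theorem~\ref{symbol} and
Proposition~\ref{fiber}.
\end{proof}

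The examples below are on $H^2$.

\medskip
\noindent{\bf Example 1.} Let $\p=L_1/L_0$ be a linear-fractional self-map of
$\B$, where $L_1$ and the scalar function $L_0$ are affine and $L_0\ne0$ on
$\overline\B$. Then $\cp$ is bounded \cite{CM}. Condition (i) is automatic: the
fibers of $\p$ are affine, and a fiber containing two points of $S$ meets $\B$.
Also $Q=0$. Indeed, $1-\ip{\p(\zeta+w)}\eta$ is a quotient of affine functions of
$w\in\zeta^\perp$ which vanishes to second order at $0$, and so vanishes
identically. Thus $s(\zeta)=a(\zeta)^{-N}$.

If $E$ is a single point, that point is soft. We claim that otherwise no point
is soft. A multiple of the matrix of $\p$ is a Kre\u\i n contraction \cite{CM},
which means that $\rho=|L_2|^2/|L_0|^2$ on $S$ for some vector-valued affine map
$L_2$. Let $\zeta\ne\zeta'$ lie in $E$. The linear part $L_2'$ annihilates
$\zeta'-\zeta$, and this vector is not orthogonal to $\zeta$. For $\xi$ near
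$\zeta$ we can therefore write $L_2(\xi)=L_2'w$, with $w\perp\xi$ and
$|w|\le C|L_2(\xi)|$. Differentiating $\rho$ in the direction $w$ gives
$d(\xi)\ge c|L_2(\xi)|$ with $c>0$, which proves the claim.

So Theorem~\ref{main} determines $\A$ for every linear-fractional map of the ball
with $\cp^2$ compact. If $E$ is a point we obtain (\ref{kmm}). If $E$ is larger,
$\Sigma_\zeta$ consists of $a(\zeta)^{-N}$ times the products of nonzero
eigenvalues of $AA^*$, with repetitions and the empty product allowed.

\medskip
\noindent{\bf Example 2.} Let $N=2$, let $0\le\alpha,\delta<1$ with
$\alpha+\delta\le1$, and put
$$\p(z)=\big(\sqrt\alpha\,z_2,\ z_1+\tfrac\delta2z_2^2\big).$$
On $S$,
$$\rho=(1-\alpha)|z_2|^2-\delta\re(\overline{z_1}z_2^2)-\tfrac{\delta^2}4|z_2|^4
\ge(1-\alpha-\delta)|z_2|^2+\tfrac\delta4|z_2|^4 .$$
So $\p$ is a self-map, $E$ is the circle $z_2=0$, and (i) and (ii) hold. At each
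point of $E$ we have $a=1$, $|Aw|^2=\alpha|w|^2$ and $|Q(w)|=\delta|w|^2$. By
Wogen's theorem $\cp$ is bounded. The form $\tilde q$ has eigenvalues
$(1-\alpha\pm\delta)/(1+\alpha\pm\delta)$, and (\ref{s}) gives
$$\|\cp\|_e^2=s=\frac2{\sqrt{(1+\alpha)^2-\delta^2}+\sqrt{(1-\alpha)^2-\delta^2}} .$$
For $\delta>0$ this exceeds the value $a^{-2}=1$ suggested by the first
derivative.

If $\alpha+\delta<1$, differentiating $\rho$ along the complex-tangential curves
$t\mapsto(e^{i\theta}\cos t,e^{i\theta'}\sin t)$ shows that $d^2/\rho$ is bounded
below near $E$. No point is soft, $\ker q=0$, and $\kappa_1=\alpha s^2$. Hence
$$\sigma_e(\cp+\cp^*)=\{0\}\cup\{\pm\sqrt s\,(s\sqrt\alpha)^n:n\ge0\}.$$
If $\alpha+\delta=1$, then $A(\ker q)$ is a real line, and this sequence is
replaced by the whole interval $[-\alpha^{-1/4},\alpha^{-1/4}]$.

\medskip
\noindent{\bf Example 3.} Fix $\zeta\in S$ and let $\p(z)=(\zeta+z)/2$. Then
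$\rho(\xi)=|\xi-\zeta|^2/4$, and Theorem~\ref{generic} applies with $a=1/2$,
$A=2^{-1/2}I$, $c_\zeta=1/4$, and $Q$, $\ell_\zeta$, $v_\zeta$ all zero. On
functions with values in the homogeneous polynomials of degree $n$,
$$\Pi_1(x)F(\lambda)=2^{(N-n)/2}e^{-\lambda/4}F(\lambda/2).$$
There $\Pi_1(x^*x-xx^*)$ is multiplication by
$2^{N-n}(e^{-\lambda}-e^{-\lambda/2})$. Consequently
$$\sigma_e(\cp^*\cp-\cp\cp^*)=[-2^{N-2},0].$$

\begin{thebibliography}{99}

\bibitem{Bo} P. S. Bourdon, Spectra of composition operators with symbols in
$\mathcal S(2)$, {\it J. Operator Theory} 75 (2016), 21--48.

\bibitem{BG} L. Boutet de Monvel and V. Guillemin, {\it The Spectral Theory of
Toeplitz Operators}, Princeton Univ. Press, 1981.

\bibitem{Cob} L. A. Coburn, Singular integral operators and Toeplitz operators on
odd spheres, {\it Indiana Univ. Math. J.} 23 (1973), 433--439.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, Linear fractional maps of the ball
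and their composition operators, {\it Acta Sci. Math. (Szeged)} 66 (2000),
351--376.

\bibitem{F} G. B. Folland, {\it Harmonic Analysis in Phase Space}, Princeton Univ.
Press, 1989.

\bibitem{Hag} R. Hagger, The essential spectrum of Toeplitz operators on the unit
ball, {\it Integral Equations Operator Theory} 89 (2017), 519--556.

\bibitem{Ham} H. Hamada, Quotient algebras of Toeplitz-composition $C^*$-algebras
for finite Blaschke products, arXiv:1110.4426.

\bibitem{HW} H. Hamada and Y. Watatani, Toeplitz-composition $C^*$-algebras for
certain finite Blaschke products, {\it Proc. Amer. Math. Soc.} 138 (2010),
2113--2123.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{J} M. T. Jury, The Fredholm index for elements of Toeplitz-composition
$C^*$-algebras, {\it Integral Equations Operator Theory} 58 (2007), 341--362.

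\bibitem{KMM} T. L. Kriete, B. D. MacCluer and J. L. Moorhouse,
Toeplitz-composition $C^*$-algebras, {\it J. Operator Theory} 58 (2007),
135--156; arXiv:math/0608445.

\bibitem{KMM2} T. L. Kriete, B. D. MacCluer and J. L. Moorhouse, Spectral theory
for algebraic combinations of Toeplitz and composition operators, {\it J. Funct.
Anal.} 257 (2009), 2378--2409.

\bibitem{KMM3} T. L. Kriete, B. D. MacCluer and J. L. Moorhouse, Composition
operators within singly generated composition $C^*$-algebras, {\it Israel J.
Math.} 179 (2010), 449--477.

\bibitem{KM} T. L. Kriete and J. L. Moorhouse, Linear relations in the Calkin
algebra for composition operators, {\it Trans. Amer. Math. Soc.} 359 (2007),
2915--2944.

\bibitem{LS} M. Lindner and M. Seidel, An affirmative answer to a core issue on
limit operators, {\it J. Funct. Anal.} 267 (2014), 901--917.

\bibitem{MW} B. D. MacCluer and R. J. Weir, Linear-fractional composition
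operators in several variables, {\it Integral Equations Operator Theory} 53
(2005), 373--402.

\bibitem{Mo} J. Moorhouse, Compact differences of composition operators, {\it J.
Funct. Anal.} 219 (2005), 70--92.

\bibitem{Q} K. S. Quertermous, Fixed point composition and Toeplitz-composition
$C^*$-algebras, {\it J. Funct. Anal.} 265 (2013), 743--764.

\bibitem{R} W. Rudin, {\it Function Theory in the Unit Ball of $\mathbb C^n$},
Springer, 1980.

\bibitem{SA} M. Salehi Sarvestani and M. Amini, The $C^*$-algebra generated by
irreducible Toeplitz and composition operators, {\it Rocky Mountain J. Math.} 47
(2017), no. 4; arXiv:1408.1057.

\bibitem{Sh} J. H. Shapiro, {\it Composition Operators and Classical Function
Theory}, Springer, 1993.

\bibitem{SW} J. \v Spakula and R. Willett, A metric approach to limit operators,
{\it Trans. Amer. Math. Soc.} 369 (2017), 263--308.

\bibitem{Su} D. Su\'arez, The essential norm of operators in the Toeplitz algebra
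on $A^p(\mathbb B_n)$, {\it Indiana Univ. Math. J.} 56 (2007), 2185--2232.

\bibitem{W} W. R. Wogen, The smooth mappings which preserve the Hardy space
$H^2_{B_n}$, {\it Oper. Theory Adv. Appl.} 35 (1988), 249--263.

\bibitem{Z} K. Zhu, {\it Spaces of Holomorphic Functions in the Unit Ball},
Springer, 2005.

\end{thebibliography}
\end{document}
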